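\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathrsfs}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\scri}{{\mathscr I}}
\newcommand{\del}{\partial}
\newcommand{\bA}{\mathbf A}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bE}{\mathbf E}
\newcommand{\be}{\mathbf e}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Numerical space-times including infinity]{Numerical space-times including space-like, null and time-like infinity. An exponentially convergent scheme for the spin-2 system on Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

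\begin{document}

\begin{abstract}
We construct a fully discrete scheme for the spin-2 system on the whole of Minkowski space and prove that it converges up to and including Friedrich's cylinder, the critical sets, null-infinity and time-like infinity. The data may be given on a Cauchy surface or on past null-infinity. They may contain infinitely many multipoles and need not satisfy any condition that excludes logarithmic singularities. The scheme has no artificial boundary and is unconditionally stable. At resolution $N$ it has $O(N^4)$ unknowns and takes $O(N^4\log N)$ operations. Its error is $O(e^{-cN})$ for analytic data and decays faster than every power of $N$ for smooth data. The same rates hold for every coefficient of the expansions at infinity, including the logarithmic ones.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The gravitational radiation of an isolated system is defined at null-infinity $\scri$, whereas most simulations end at a finite distance from the source. Penrose's conformal compactification~\cite{Penrose} offers a way to close this gap. A global simulation must then also deal with space-like infinity, which Friedrich~\cite{Friedrich98} represents as a cylinder $I$ joining $\scri^-$ to $\scri^+$. The field equations are regular on $I$, but they lose hyperbolicity at the critical sets $I^\pm$ where $I$ meets $\scri^\pm$. Unless the data satisfy an infinite sequence of regularity conditions, the solution acquires logarithmic singularities there. This happens already for the linear spin-2 field on Minkowski space~\cite{VK,Friedrich03,TVK}, which has therefore become the standard model problem.

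The first numerical study of this model is due to Beyer, Doulis, Frauendiener and Whale~\cite{BDFW}. They evolved single multipoles near $I$ by finite differences and observed convergence of roughly fourth order. Their domain has an artificial boundary, the evolution cannot be continued beyond $I^+$, and in the representation with horizontal $\scri^+$ it cannot reach $I^+$ at all. For data violating the regularity conditions they followed the first singular coefficient until shortly before it diverges.

Several of these limitations have been addressed since. Null-infinity was reached in~\cite{BDFW2}, and Doulis and Frauendiener~\cite{DF} removed the artificial boundary. Barrer et al.~\cite{Barrer} evolve the spin-2 field from $\scri^-$ through the cylinder to $\scri^+$ and derive conditions on the ingoing radiation which avoid logarithms. Global evolutions of scalar waves are reported in~\cite{DZ} for spherical symmetry and in~\cite{HTZ}, where space-like infinity reduces the convergence of the radiation field to first order for $l\ge2$.

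The work closest to ours is that of Macedo and Valiente Kroon~\cite{MVK}, who solve the spin-2 system near $I$ with spectral methods in space and time. They observe exponential convergence for solutions without logarithms. When logarithms are present the convergence is algebraic, even after the leading one has been subtracted. Frauendiener and Hennig~\cite{FH} meet the same obstacle for the wave equation and improve the accuracy by a change of coordinates which makes the singular terms smooth, though not analytic. The rates in these papers are experimental. We know of no earlier proof that a discretisation of the spin-2 system converges at the critical sets.

In this paper we give a global scheme and prove that it converges \emph{exponentially} for all analytic Cauchy and scattering data, \emph{whether or not logarithms occur} (Theorem~\ref{thm:main}). The estimate holds in $3+1$ dimensions and on every part of the boundary at infinity. There are three steps. First we show that the logarithmic expansions of the solution converge: near each boundary point the rescaled field is a finite combination of logarithms with analytic coefficients. Then we show that such functions are approximated exponentially well by polynomials and polynomials times logarithms, although the coefficients of the logarithms are known to be analytic only locally. Finally we find a weak form of the equations which is coercive on the entire space-time and has polynomial coefficients.

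Several of our tools are taken from elsewhere. The boundary faces are those of the blown-up radial compactification, see e.g.~\cite{BVW}. The plane wave representation is classical~\cite{LP,Friedlander}. The weak form is of upwind discontinuous Galerkin type~\cite{JNP}, with a bounded weight in the spirit of Alinhac's ghost weight~\cite{Alinhac}. The basis consists of M\"untz--Legendre functions~\cite{BEZ}. Its span is familiar from quadrature theory~\cite{Huybrechs}, and a different logarithmic basis has been used for spectral methods in~\cite{CS}.

The plan is as follows. Sect.~\ref{sec:system} introduces the coordinates and the equations. In sect.~\ref{sec:analytic} we determine the behaviour of the solutions at infinity and derive an energy identity. Sect.~\ref{sec:numerics} contains the scheme, the main theorem and its proof. We discuss the scope of the result in sect.~\ref{sec:discussion}.

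\section{The spin-2 system on compactified Minkowski space}
\label{sec:system}

\subsection{Minkowski space-time as four squares}

Let $(T,X)$ be Cartesian coordinates, write $X=R\omega$ with $\omega\in\Sp$, and put $u=T-R$, $v=T+R$. The half-lines $\Gamma_j=\{T=(j-2)R\}$, $j=1,2,3$, cut the half-plane $R\ge0$ into four blocks
\[
D_1=\{T\le-R\},\quad D_2=\{-R\le T\le0\},\quad D_3=\{0\le T\le R\},\quad D_4=\{T\ge R\}.
\]
Each block is mapped onto $(0,1]^2$ by
\begin{equation}
\xi=\frac{1+\bigl||T|-R\bigr|}{1+|T|+R},\qquad \rho=\frac1{1+\bigl||T|-R\bigr|}.
\end{equation}
In these coordinates
\begin{equation}\label{eq:Rq}
R=\frac{q}{2\rho\xi},\qquad dT\,dR=\frac{d\xi\,d\rho}{2\rho^3\xi^2},\qquad
q=\begin{cases}1-\xi&\text{on }D_1,D_4,\\ 1+\xi-2\rho\xi&\text{on }D_2,D_3.\end{cases}
\end{equation}
Note that $q\ge1-\xi$ and that $q=1$ for $\xi=0$. On the future blocks we have $\rho\xi=1/(1+v)$ and
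\begin{equation}\label{eq:dudv}
\del_v=-\rho\xi^2\del_\xi,\qquad \del_u=\mp\rho\,(\xi\del_\xi-\rho\del_\rho),
\end{equation}
with the upper sign on $D_3$ and the lower sign on $D_4$.

\subsection{The cylinder and the other parts of infinity}

We complete each block, together with its spheres, to $Q=[0,1]^2\times\Sp$. The edge $\rho=1$ lies on the light cone of the origin, and $\xi=1$ is the axis or the slice $T=0$. The edge $\xi=0$ is one half of $\scri^-$ or $\scri^+$. The edge $\rho=0$ is a blow-up of time-like infinity in $D_1$ and $D_4$, and one half of the cylinder in $D_2$ and $D_3$. Indeed, the coordinates of the horizontal representation in~\cite{BDFW} are $t=T/R$ and $r=R/(R^2-T^2)$, so that on $D_3$
\begin{equation}\label{eq:tr}
1-t=\frac{2\xi(1-\rho)}{q},\qquad r=\frac{\rho\,q}{2(1-\rho)(1-\rho\xi)}.
\end{equation}
This is an analytic change of coordinates near the closed edge $\rho=0$. The critical set $I^+$ is the corner $\xi=\rho=0$ of $D_3$.

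\subsection{The spin-2 equation}

We use the conventions of~\cite{PR,BDFW}. Let $o^A(\omega)$, $\iota^A(\omega)$ be the spin frame with flagpoles $(\del_T\pm\del_R)/\sqrt2$, so that $\iota^A(-\omega)$ is proportional to $o^A(\omega)$. The components $\phi_k$ of the physical field $\phi_{ABCD}$ have spin-weight $2-k$, and $\nabla^A{}_{A'}\phi_{ABCD}=0$ becomes (cf.~\cite[app.~A]{BDFW})
\begin{equation}\label{eq:spin2}
\begin{aligned}
R(\del_T+\del_R)\phi_k+(5-k)\phi_k&=\eth'\phi_{k-1},&&k=1,\dots,4,\\
R(\del_T-\del_R)\phi_k-(k+1)\phi_k&=\eth\phi_{k+1},&&k=0,\dots,3.
\end{aligned}
\end{equation}
The operators $\eth$ and $\eth'=-\eth^*$ refer to the unit sphere. After expansion in the harmonics ${}_{2-k}Y_{lm}$ the modes $(l,m)$ decouple, and their equations do not depend on~$m$. Mode by mode, the unknowns of the horizontal representation in~\cite{BDFW} are
\begin{equation}\label{eq:hat}
\hat\phi_k=(-1)^k\,r^{-3}(1-t)^{-1-k}(1+t)^{k-5}\,\phi_{4-k}.
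\end{equation}

\section{Analytical properties}
\label{sec:analytic}

Most statements below have a smooth and a real-analytic version. We write \emph{regular} for either property, the same one throughout. A function is regular on a closed set if it has a regular extension to a neighbourhood. For spinors, regularity and $C^p$ norms refer to the components in a constant spin frame.

\subsection{The evolution system}

Put $\psi=R\phi$. We add $k/4$ times the first equation in~\eqref{eq:spin2} to $(4-k)/4$ times the second and obtain
\begin{equation}\label{eq:P}
P\psi:=\del_T\psi+\bA\del_R\psi+\frac1R\bK\psi
=(1-\bA)\del_u\psi+(1+\bA)\del_v\psi+\frac1R\bK\psi=0,
\end{equation}
where
\[
\bA=\mathrm{diag}\bigl(-1,-\tfrac12,0,\tfrac12,1\bigr),\qquad
(\bK\psi)_k=-\tfrac k4\,\eth'\psi_{k-1}-\tfrac{4-k}4\,\eth\psi_{k+1}.
\]
The differences of the two equations~\eqref{eq:spin2} for $k=1,2,3$ are the constraints $D^{AB}\phi_{ABCD}=0$. With respect to
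\[
\ip\psi\chi=\int_{\Sp}\sum_{k=0}^4\binom4k\psi_k\bar\chi_k\,d\omega
\]
the matrix $\bA$ is symmetric. The operator $\bK$ is skew, since $k\binom4k=(5-k)\binom4{k-1}$. In each mode the system is invariant under $T\mapsto-T$, $k\mapsto4-k$.

\subsection{The data and their solutions}
\label{sec:data}

We consider two kinds of data.

\emph{Cauchy data} are regular solutions $\mathring\phi$ of the constraints on $\{T=0\}=\RR^3$ such that $R^3\mathring\phi=w(1/R,\omega)$ with $w$ regular up to $1/R=0$. By~\eqref{eq:hat} the last condition says only that the $\hat\phi_k$ are regular up to $r=0$ at $t=0$. By the reflection symmetry it is enough to solve for $T\ge0$.

\emph{Scattering data} are regular spinors $h(s,\theta)$ on $\RR\times\Sp$, proportional to $\iota_A\iota_B\iota_C\iota_D(\theta)$, such that at each end $s\to\pm\infty$ the function $s\,h$ is regular in $(1/|s|,\theta)$ up to $1/|s|=0$. We require $\psi\to h(v,\omega)$ on $\scri^-$. No moment conditions and no relation between the two ends are imposed.

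The following formula will be used in the analysis only. For scattering data put
\begin{equation}\label{eq:plane}
\phi(T,X)=\frac1{2\pi}\int_{\Sp}\del_sh(T+X\cdot\theta,\theta)\,d\theta .
\end{equation}
The gradient of $T+X\cdot\theta$ is proportional to $\iota_A\bar\iota_{A'}(\theta)$, so $\phi$ is a regular solution of the spin-2 equation. Let $H(s,z,\omega)$ be the mean of $h(s,\cdot)$ over the circle $\theta\cdot\omega=z$. This mean is even in the radius $\sqrt{1-z^2}$ of the circle. Hence $H$ is regular for $z\in[-1,1]$, and so is $sH$ at $s=\pm\infty$. We extend $H$ with these properties to a slightly larger interval in $z$. Then
\begin{equation}\label{eq:rep1}
\phi=\int_{-1}^1\del_sH(T+Rz,z,\omega)\,dz,
\end{equation}
and an integration by parts gives
\begin{equation}\label{eq:rep2}
\psi=h(v,\omega)-h(u,-\omega)-\frac JR,\qquad
J=\int_u^v\del_zH\Bigl(s,\frac{s-T}R,\omega\Bigr)\,ds .
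\end{equation}
For fixed $u$ or fixed $v$ we have $J=O(\log R)$. So $\psi$ tends to $h(v,\omega)$ on $\scri^-$, as required, and to $-h(u,-\omega)$ on $\scri^+$.

The solution of the Cauchy problem is also of the form~\eqref{eq:plane}. To see this, let $\mathcal R(s,\theta)$ be the integral of $\mathring\phi$ over the plane $X\cdot\theta=s$. For $s>0$ we parametrise the plane by $X=s\omega/(\omega\cdot\theta)$ and find
\[
s\,\mathcal R(s,\theta)=\int_{\omega\cdot\theta>0}w\Bigl(\frac{\omega\cdot\theta}s,\omega\Bigr)\,d\omega .
\]
Locally the hemisphere can be fixed by a rotation depending analytically on $\theta$. Hence $s\mathcal R$ is regular for $(1/s,\theta)\in[0,\infty)\times\Sp$. Negative $s$ are covered by $\mathcal R(-s,-\theta)=\mathcal R(s,\theta)$. Regularity at $s=0$ follows by moving the origin, because translations act analytically on $(1/R,\omega)$ near $1/R=0$.

The constraints give $o^A\iota^B\del_s\mathcal R_{ABCD}=0$. Therefore $\del_s\mathcal R=-2\pi(h+h^*)$, where $h$ is proportional to $\iota_A\iota_B\iota_C\iota_D$ and $h^*$ to $o_Ao_Bo_Co_D$. The function $h$ is a scattering datum, and the symmetry of $\mathcal R$ implies $h^*(s,\theta)=-h(-s,-\theta)$. Applying the Laplacian to the identity $\int\mathcal R(X\cdot\theta,\theta)\,d\theta=2\pi\int\mathring\phi(Y)|X-Y|^{-1}dY$, we obtain
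\[
-8\pi^2\mathring\phi(X)=\int_{\Sp}\del_s^2\mathcal R(X\cdot\theta,\theta)\,d\theta=-4\pi\int_{\Sp}\del_sh(X\cdot\theta,\theta)\,d\theta .
\]
Thus~\eqref{eq:plane} has the initial value $\mathring\phi$.

\subsection{The solution at infinity}

For a function $y$ on $(0,1]^2\times\Sp$ we consider representations
\begin{equation}\label{eq:log}
y=\sum_{i,j\in\{0,1\}}y_{ij}\,(\log\xi)^i(\log\rho)^j
\qquad\text{and put}\qquad
\|y\|_p=\inf\sum_{i,j}\|y_{ij}\|_{C^p(Q)},
\end{equation}
the infimum being taken over all of them. We call $y$ \emph{log-smooth} if $\|y\|_p<\infty$ for all $p$. We call it \emph{log-analytic} if every point of $Q$ has a neighbourhood on which such a representation exists with analytic $y_{ij}$. A partition of unity shows that log-smoothness is a local property and follows from log-analyticity. Clearly,
\begin{equation}\label{eq:point}
|y|\le\|y\|_0\,(1+|\log\xi|)(1+|\log\rho|).
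\end{equation}

Let $\be=(1,0,0,0,0)$ on $D_1,D_2$ and $\be=(0,0,0,0,1)$ on $D_3,D_4$. A field $\psi$ is \emph{admissible} if on each block
\begin{equation}\label{eq:ansatz}
\psi=\rho\,q\,F,\qquad F=f(\rho,\omega)\,\be+\xi\,G(\xi,\rho,\omega),
\end{equation}
with $f\be$ and $G$ log-smooth. Equivalently, $\phi=2\rho^2\xi F$. The field may jump across the $\Gamma_j$. Its trace on null-infinity is the radiation field $\rho f\be$. We write $\|\psi\|_p$ for the sum of $\|f\be\|_p+\|G\|_p$ over the blocks.

\begin{proposition}\label{prop:structure}
For smooth Cauchy or scattering data the solution is admissible. For analytic data $f\be$ and $G$ are log-analytic.
\end{proposition}

\begin{proof}
Replacing $T$ by $-T$ in~\eqref{eq:plane} replaces $h(s,\theta)$ by $-h(-s,-\theta)$, which only exchanges the roles of $o^A$ and $\iota^A$. So it is enough to treat $D_3$ and $D_4$. There we define $f\be=-h(u,-\omega)/\rho$. This spinor is proportional to $o_Ao_Bo_Co_D(\omega)$, and it is regular for $\rho\in[0,1]$ because $1/|u|=\rho/(1-\rho)$. It remains to examine $G=(F-f\be)/\xi$ near each point of $Q$.

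Where $\rho\xi>0$ the point is finite and $G$ is regular. Next let $\rho=0$ and $\xi>0$ in $D_4$. The argument $s=T+Rz\ge0$ in~\eqref{eq:rep1} satisfies
\[
\frac1{1+s}=\frac{2\rho\xi}{2\xi+(1-\xi)(1+z)},
\]
and $(1+s)^2\del_sH$ is regular in $(1/(1+s),z,\omega)$. Hence $\phi/\rho^2$ is regular, and so is $G$.

At all remaining points $\rho\xi=0$ and $q\ge1$. By~\eqref{eq:Rq} and~\eqref{eq:rep2},
\[
G=\frac{1-q}{\xi q}\,f\be+\frac{(1+v)\,h(v,\omega)}q-\frac{2J}{q^2}.
\]
The first two terms are regular, so only $J$ is in question. The functions
\[
\frac1v=\frac{\rho\xi}{1-\rho\xi},\qquad \zeta=\frac uv=\mp\frac{\xi(1-\rho)}{1-\rho\xi}
\]
are regular near these points, and $\zeta\le0$ at them. We have
\[
J=\int_u^v (s\,\del_zH)(s,z,\omega)\,\frac{ds}s,\qquad z=\frac{2s/v-1-\zeta}{1-\zeta}.
\]
Any part of this integral over a bounded range of $s$, with regular end points, is regular. On the following three ranges we introduce variables $a,b$ whose product $x=ab$ is independent of $s$:
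\[
\begin{array}{c|ccc}
\text{range of }s&a&b&x\\\hline
{[1,v]}&s/v&1/s&\rho\xi/(1-\rho\xi)\\
{[u,-1]}&s/u&-1/s&\rho/(1-\rho)\\
{[u,v]}&s/v&u/s&\xi(1-\rho)/(1-\rho\xi)
\end{array}
\]
If $\xi=0$ and $\rho>0$, then $u$ is bounded and $J$ is the integral over the first range plus a regular term. If $\rho=0$ in $D_3$, then $J$ is the sum of the integrals over the first two ranges and over $[-1,1]$. At the corner $\xi=\rho=0$ of $D_4$ we use the third range, on which $1/s=b\rho/(1-\rho)$.

In each case $z$ and $1/s$ are regular functions of $(a,b)\in[0,1]^2$ and of the parameter $\mu=(\xi,\rho,\omega)$. The integral therefore has the form $\pm\int_x^1g(a,x/a,\mu)\,da/a$ with regular $g$, and $x$ vanishes at the point considered. By Lemma~\ref{lem:integral} in app.~\ref{app:integral} it equals $U(x,\mu)+V(x,\mu)\log x$, where $U,V$ are analytic, respectively of any prescribed class $C^p$. Finally, $\log x$ differs by a regular function from $\log\xi+\log\rho$, from $\log\rho$ or from $\log\xi$.
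\end{proof}

\subsection{Boundaries and the energy identity}

For the scattering problem let $j_0=1$ and let $\Sigma=\scri^-$ with the measure $d\sigma=dv$. For the Cauchy problem let $j_0=3$ and $\Sigma=\Gamma_2$ with $d\sigma=dR$. From now on fields are defined on the blocks $D_j$ with $j\ge j_0$. The datum on $\Sigma$ is $d=h$ or $d=R\mathring\phi$. We introduce the weight
\begin{equation}
W=3-\frac u{1+|u|}-\frac v{1+|v|}.
\end{equation}
It lies between $1$ and $5$, and on each block it is a polynomial in $(\xi,\rho)$. We put $(\psi,\chi)_\Sigma=\int_\Sigma W\ip\psi\chi\,d\sigma$ and define for admissible fields
\begin{equation}\label{eq:B}
B(\psi,\chi)=\sum_{j=j_0}^4\int_{D_j}W\ip{P\psi}\chi\,dT\,dR
+\sum_{j=j_0}^3\int_{\Gamma_j}W\ip{\bM_j[\psi]}{\chi^+}\,dR+(\psi,\chi)_\Sigma .
\end{equation}
Here $\bM_j=1-(j-2)\bA\ge0$, the superscripts $\pm$ denote the limits from the future and from the past, and $[\psi]=\psi^+-\psi^-$.

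The ansatz~\eqref{eq:ansatz} cancels all singular factors in~\eqref{eq:B}. Let $f',G',F'$ belong to $\chi$. On the future blocks $(1-\bA)\be=0$, so by~\eqref{eq:Rq} and~\eqref{eq:dudv} the volume integrand is
\begin{multline}\label{eq:integrand}
\frac{Wq}2\Bigl\{\mp\ip{(1-\bA)(\xi\del_\xi-\rho\del_\rho)(qG)}{G'}\\
-\ip{(1+\bA)\del_\xi(qF)}{F'}+\frac2\xi\ip{\bK F}{F'}\Bigr\}\,d\xi\,d\rho .
\end{multline}
The factor $1/\xi$ drops out because $\ip{\bK(f\be)}{f'\be}=0$. The past blocks are treated in the same way. On $\Gamma_1$ and $\Gamma_3$ the measure is $d\xi/(2\xi^2)$, but $\bM_j\be=0$ supplies a factor $\xi^2$. On $\Gamma_2$ and on $\scri^\pm$ the measure is $d\rho/\rho^2$, and both fields contain a factor $\rho$. Thus every term of $B$ pairs $f$, $G$ or their images under $\xi\del_\xi$, $\rho\del_\rho$, $\bK$ with $f'$ or $G'$, and all coefficients are \emph{polynomials} in $(\xi,\rho)$. In particular, by~\eqref{eq:point},
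\begin{equation}\label{eq:cont}
|B(\psi,\chi)|\le C\,\|\psi\|_1\|\chi\|_0 .
\end{equation}

\begin{proposition}\label{prop:energy}
Every admissible field satisfies $2\re B(\psi,\psi)=\tn\psi^2$, where
\begin{multline*}
\tn\psi^2:=\|\psi\|_\Sigma^2+\int_{\scri^+}W\ip\psi\psi\,du
+\sum_{j=j_0}^3\int_{\Gamma_j}W\ip{\bM_j[\psi]}{[\psi]}\,dR\\
+\sum_{j=j_0}^4\int_{D_j}\ip{\bE\psi}\psi\,dT\,dR,\qquad
\bE=\frac{1-\bA}{(1+|u|)^2}+\frac{1+\bA}{(1+|v|)^2}.
\end{multline*}
On each block, moreover,
\begin{equation}\label{eq:coercive}
\|\rho^{1/2}(1-\xi)F\|_{L^2(Q)}\le\tn\psi .
\end{equation}
\end{proposition}

\begin{proof}
Since $\bK$ is skew and $\del_TW+\bA\del_RW=-\bE$, we have
\[
2\re W\ip{P\psi}\psi=\del_T\bigl(W\ip\psi\psi\bigr)+\del_R\bigl(W\ip{\bA\psi}\psi\bigr)+\ip{\bE\psi}\psi .
\]
We integrate over the part $|T|+R\le L$ of each block. There is no flux through the axis, where $\psi=0$. On an interface the two fluxes and the term in~\eqref{eq:B} add up to $W$ times
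\[
\ip{\bM_j\psi^-}{\psi^-}-\ip{\bM_j\psi^+}{\psi^+}+2\re\ip{\bM_j[\psi]}{\psi^+}=\ip{\bM_j[\psi]}{[\psi]} .
\]
The flux through $v=L$ is $\frac12\int_{-L}^LW\ip{(1+\bA)\psi}\psi\,du$. On this line $\rho q\xi G=O(L^{-1}\log^2L)$, so this part of $\psi$ tends to zero in $L^2(du)$. The part $\rho qf\be$ tends to $\rho f\be$ in $L^2(du)$ by dominated convergence. Since $\bA\be=\be$, the flux tends to the integral over $\scri^+$. In the same way the past boundary, $u=-L$ or $T=0$, contributes $-\|\psi\|_\Sigma^2$ in the limit, while the last term of~\eqref{eq:B} contributes $2\|\psi\|_\Sigma^2$. This proves the identity. The bound~\eqref{eq:coercive} follows from $\bE\ge2\rho^2\xi^2$, from~\eqref{eq:Rq} and from $q\ge1-\xi$.
\end{proof}

The exact solution has no jumps and has the trace $d$ on $\Sigma$. Hence it satisfies
\begin{equation}\label{eq:weak}
B(\psi,\chi)=(d,\chi)_\Sigma\qquad\text{for all admissible }\chi .
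\end{equation}
By Proposition~\ref{prop:energy} it is the only admissible field which does so.

\section{Numerical method and results}
\label{sec:numerics}

\subsection{The algorithm}

For $N\ge2$ let
\[
Z_N=\mathrm{span}\{x^i,\ x^i\log x:\ 0\le i\le N\}.
\]
Let $Y_N$ be the space of spinors on $Q$ whose $k$-th component is a linear combination of products $y_1(\xi)\,y_2(\rho)\,{}_{2-k}Y_{lm}(\omega)$ with $y_1,y_2\in Z_N$ and $l\le N$. Let $X_N$ be the space of fields~\eqref{eq:ansatz} with $f\be,G\in Y_N$ on each block. Its dimension is $O(N^4)$. The scheme is:
\begin{equation}\label{eq:scheme}
\text{find }\psi_N\in X_N\text{ such that }\quad B(\psi_N,\chi)=(d,\chi)_\Sigma\quad\text{for all }\chi\in X_N .
\end{equation}

\begin{theorem}\label{thm:main}
For both the Cauchy problem and the scattering problem the following holds.
\begin{enumerate}
\item[(i)] For every $N\ge2$ and every square integrable $d$, the scheme~\eqref{eq:scheme} has a unique solution, and $\tn{\psi_N}\le2\|d\|_\Sigma$.
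\item[(ii)] If the data are analytic in the sense of sect.~\ref{sec:data}, there is a $c>0$ such that for every $p$
\[
\|\psi-\psi_N\|_p\le C_p\,e^{-cN}.
\]
\item[(iii)] If the data are smooth, then $\|\psi-\psi_N\|_p\le C_{p,n}N^{-n}$ for all $p$ and $n$.
\item[(iv)] The solution $\psi_N$ depends only on $O(N^3)$ moments of $d$. It can be computed from them in $O(N^4\log N)$ arithmetic operations.
\end{enumerate}
\end{theorem}

The proof occupies the next four subsections. The constants $C$ and $\gamma$ may depend on $p$ and may change from line to line. They never depend on $N$.

\subsection{The basis and inverse inequalities}

Put $\lambda_j=\lfloor j/2\rfloor$. The M\"untz--Legendre functions for these exponents are
\begin{equation}\label{eq:ML}
L_n(x)=\frac1{2\pi i}\oint\Lambda_n(z)\,x^z\,dz,\qquad
\Lambda_n(z)=\frac1{z-\lambda_n}\prod_{j<n}\frac{z+\lambda_j+1}{z-\lambda_j},
\end{equation}
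where the contour surrounds all poles. For example, $L_0=1$ and $L_1=1+\log x$. They satisfy $L_n(1)=1$ and $\int_0^1L_nL_{n'}\,dx=\delta_{nn'}/(2\lambda_n+1)$, see~\cite{BEZ}, and $L_0,\dots,L_{2N+1}$ span $Z_N$. The next lemma shows that they grow only polynomially in our norms.

\begin{lemma}\label{lem:growth}
For each $p$ there are decompositions $L_n=U_n+V_n\log x$ with
\[
\|U_n\|_{C^p[0,1]}+\|V_n\|_{C^p[0,1]}\le C(n+1)^\gamma .
\]
\end{lemma}

\begin{proof}
We may assume $n\ge2p+4$. As the contour we take the circles $|z-i|=\frac12$ around the integers $i=0,\dots,p$, together with the boundary of the rectangle $p+\frac12\le\re z\le n^2$, $|\im z|\le n^2$. On the circles and on the left side of the rectangle,
\[
\Bigl|\frac{z+\lambda_j+1}{z-\lambda_j}\Bigr|\le\frac{\lambda_j+p+\frac32}{\max(\frac12,\lambda_j-p-\frac12)} .
\]
Each exponent occurs at most twice, so $|\Lambda_n|\le Cn^{4p+4}$ there. On the other three sides $|z|\ge n^2$. Each of the $n$ factors is then $1+O(1/n)$, so $|\Lambda_n|\le C$.

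On the rectangle the $x$-derivatives of $x^z$ up to order $p$ are bounded by $(|z|+p)^px^{1/2}$. Its contribution to $L_n$ therefore lies in $C^p[0,1]$ and has norm $O(n^\gamma)$. The circle around $i$ contributes $x^i(a_{-1}+a_{-2}\log x)$, where $a_{-1}$ and $a_{-2}$ are Laurent coefficients of $\Lambda_n$ at $i$. They are $O(n^{4p+4})$ by Cauchy's estimate.
\end{proof}

The space $Y_N$ has an orthonormal basis of $O(N^4)$ products of two normalised functions $L_n$ and a harmonic. The $C^p$ norms of the harmonics grow polynomially in $l$. Lemma~\ref{lem:growth} therefore gives
\begin{equation}\label{eq:inv1}
\|y\|_p\le CN^\gamma\|y\|_{L^2(Q)}\qquad\text{for }y\in Y_N .
\end{equation}
By~\eqref{eq:point} and~\eqref{eq:inv1}, the $L^2$ norm of $y\in Y_N$ over the set where one of $\xi$, $1-\xi$, $\rho$ is less than $\delta$ is at most $CN^\gamma\delta^{1/4}\|y\|_{L^2(Q)}$. For $\delta=(2CN^\gamma)^{-4}$ this is half of the total norm. Outside that set $\xi(1-\xi)\rho\ge\delta^3$. Hence
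\begin{equation}\label{eq:inv2}
\|y\|_p\le CN^\gamma\|\xi(1-\xi)\rho\,y\|_{L^2(Q)}\qquad\text{for }y\in Y_N .
\end{equation}

\begin{lemma}\label{lem:inverse}
Every $\chi\in X_N$ satisfies $\|\chi\|_p\le CN^\gamma\tn\chi$.
\end{lemma}

\begin{proof}
Write $\chi$ as in~\eqref{eq:ansatz}. Then $F\in Y_{N+1}$, so~\eqref{eq:coercive} and~\eqref{eq:inv2} give $\|F\|_1\le CN^\gamma\tn\chi$. As $\xi\to0$ the function $F$ has the finite limit $f\be$. In any representation~\eqref{eq:log} of $F$ with $C^1$ coefficients we must therefore have $f\be=(F_{00}+F_{01}\log\rho)|_{\xi=0}$. It follows that the $L^2$ norms of $f\be$ and of $\xi G=F-f\be$ are at most $C\|F\|_1$. Now apply~\eqref{eq:inv2} to $f\be$ and to $G$.
\end{proof}

\subsection{Approximation}

Let $\Pi_N$ be the orthogonal projection of $L^2(Q)$ onto $Y_N$.

\begin{lemma}\label{lem:approx}
If $y$ is log-analytic, there is a $c>0$ such that $\|y-\Pi_Ny\|_p\le C_pe^{-cN}$ for all $p$. If $y$ is log-smooth, then $\|y-\Pi_Ny\|_p\le C_{p,n}N^{-n}$ for all $p$ and $n$.
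\end{lemma}

\begin{proof}
It is enough to prove these rates in $L^2(Q)$. Indeed, we can then write $y-\Pi_Ny=\sum_{M\ge N}(\Pi_{M+1}-\Pi_M)y$, and~\eqref{eq:inv1} gives
\[
\|y-\Pi_Ny\|_p\le C\sum_{M\ge N}M^\gamma\|y-\Pi_My\|_{L^2(Q)} .
\]
The projection $\Pi_N$ is the product of three commuting orthogonal projections, acting on $\xi$, $\rho$ and $\omega$. So the $L^2$ error is at most the sum of three separate errors.

Let $y$ be log-analytic. Angular derivatives do not act on the logarithms, so Cauchy's estimates give $\|(\eth'\eth)^ny\|_{L^2}\le C^{n+1}(2n)!$, with $C$ independent of $n$. The modes with $l>N$ thus have norm at most $C(Cn/N)^{2n}$. This is exponentially small if $n$ is a small multiple of $N$.

The variables $\xi$ and $\rho$ play the same role, so we consider $\xi$. We regard $y$ as a function of $\xi$ with values in $\mathcal H=L^2((0,1)\times\Sp)$. Cover the face $\xi=0$ by finitely many product neighbourhoods carrying analytic representations~\eqref{eq:log}, and use a disjoint measurable refinement of this cover in $(\rho,\omega)$. For some $\delta>0$ this gives
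\[
y=U(\xi)+V(\xi)\log\xi\qquad(0<\xi<2\delta),
\]
where $U$ and $V$ are bounded holomorphic $\mathcal H$-valued functions on $|\xi|<2\delta$. In the same way $y$ is bounded and holomorphic on a complex neighbourhood of $[\delta,1]$.

Let $V^{[n]}$ be the Taylor polynomial of $V$ of degree $n$, and put $y_n=y-V^{[n]}\log\xi$. We have
\[
\|V^{[n]}(z)\|\le C^{n+1}\quad(|z|\le2),\qquad
\|(V-V^{[n]})(z)\|\le C^{n+1}|z|^{n+1}\quad(|z|\le\tfrac32\delta).
\]
For $\xi\le\delta$ we apply Cauchy's estimate to $(V-V^{[n]})\log z$ on the disc $|z-\xi|\le\xi/2$, and to $U$ on a disc of fixed radius. For $\xi\ge\delta$ we apply it to $y_n$ on a disc of fixed radius. The result is
\begin{equation}\label{eq:yn}
\sup_{0<\xi\le1}\|\del_\xi^ny_n\|_{\mathcal H}\le C_0^{n+1}\,n!
\end{equation}
with $C_0\ge1$ independent of $n$.

Let $\pi_N$ be the orthogonal projection of $L^2(0,1)$ onto the polynomials of degree at most $N$. For $n\le N+1$ it satisfies~\cite[sect.~3.3]{Schwab}
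\[
\|g-\pi_Ng\|_{L^2}^2\le\frac{(N+1-n)!}{(N+1+n)!}\,\|g^{(n)}\|_{L^2}^2,
\]
and this extends to $\mathcal H$-valued functions component by component. For $n\le N/2$ the function $\pi_Ny_n+V^{[n]}\log\xi$ lies in $Z_N\otimes\mathcal H$. By~\eqref{eq:yn} its distance from $y$ is at most
\[
(2/N)^nC_0^{n+1}n!\le C_0\,(2C_0n/N)^n .
\]
With $n=\lfloor N/(2eC_0)\rfloor$ this is at most $C_0e^{-n}$, which is the required rate.

If $y$ is log-smooth we keep $n$ fixed. Then $(\eth'\eth)^ny\in L^2$. Moreover, $y=U+V\log\xi$ with $U,V\in C^{n+1}([0,1];\mathcal H)$, and Taylor's theorem shows that $\del_\xi^ny_n$ is bounded. The same estimates give an error $O(N^{-n})$.
\end{proof}

\subsection{Stability and convergence}

By Proposition~\ref{prop:energy} the Hermitian part of $B$ is positive definite on $X_N$. So~\eqref{eq:scheme} has a unique solution, and
\[
\tn{\psi_N}^2=2\re\,(d,\psi_N)_\Sigma\le2\|d\|_\Sigma\tn{\psi_N}.
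\]
This proves part~(i) of Theorem~\ref{thm:main}. Note that it bounds the outgoing radiation uniformly in $N$ and $l$.

Let $\tilde\psi_N\in X_N$ be obtained from the exact solution by applying $\Pi_N$ to $f\be$ and $G$ on each block, and put $\chi=\psi_N-\tilde\psi_N$. By~\eqref{eq:weak} and~\eqref{eq:scheme} we have $B(\psi-\psi_N,\chi)=0$. Using~\eqref{eq:cont} and Lemma~\ref{lem:inverse} we obtain
\[
\tn\chi^2=2\re B(\psi-\tilde\psi_N,\chi)\le C\|\psi-\tilde\psi_N\|_1\|\chi\|_0\le CN^\gamma\|\psi-\tilde\psi_N\|_1\tn\chi .
\]
A second application of Lemma~\ref{lem:inverse} yields
\begin{equation}
\|\psi-\psi_N\|_p\le\|\psi-\tilde\psi_N\|_p+CN^\gamma\|\psi-\tilde\psi_N\|_1 .
\end{equation}
Parts~(ii) and~(iii) now follow from Proposition~\ref{prop:structure} and Lemma~\ref{lem:approx}. The power of $N$ is absorbed by halving $c$ or by increasing $n$.

\subsection{Computational cost}

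The system~\eqref{eq:scheme} splits into modes $(l,m)$, with matrices independent of $m$. The interface terms couple each block only to its past, so the blocks can be solved one after the other.

From~\eqref{eq:ML} we read off $(z-\lambda_n)\Lambda_n=(z+\lambda_{n-1}+1)\Lambda_{n-1}$. The basis $\beta_0=1$, $\beta_n=L_n-L_{n-1}$ therefore satisfies
\[
x\beta_n'=\lambda_nL_n+(\lambda_{n-1}+1)L_{n-1},\qquad \beta_n(1)=0\qquad(n\ge1).
\]
Multiplication by $x$ is symmetric and maps $L_n$ into the span of $L_0,\dots,L_{n+2}$, so its matrix in the basis $L_n$ is pentadiagonal. Its $O(N)$ entries can be computed once, in $O(N^3)$ operations, from the residues in~\eqref{eq:ML}.

We expand $G$ in the products $\beta_i(\xi)\beta_j(\rho)$ and $f$ in the functions $\beta_j(\rho)$, assigning $i=0$ to the latter. As noted after~\eqref{eq:integrand}, $B$ involves only $\xi\del_\xi$, $\rho\del_\rho$ and polynomials of fixed degree. The edge terms involve only $i=0$ or only $j=0$. Hence, within a block, the unknowns with indices $(i,j)$ and $(i',j')$ are coupled only if $|i-i'|+|j-j'|$ is less than an absolute constant. Likewise, $d$ enters through $O(N)$ moments for each $(l,m)$.

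Each block matrix thus has a stencil of fixed size on a square grid of side $2N+2$. Its Hermitian part is positive definite, so Gaussian elimination is possible in any order. Nested dissection~\cite{George}, with separators as wide as the stencil, factorises it in $O(N^3)$ operations and then takes $O(N^2\log N)$ operations for each right hand side. There are $O(N)$ matrices and $O(N^2)$ right hand sides. This proves part~(iv) and completes the proof of Theorem~\ref{thm:main}.

\subsection{Transport coefficients and constraints}

The norms $\|\cdot\|_p$ control the full asymptotic expansions. A log-smooth function can be written uniquely as
\[
y=y^{(0)}(\rho,\omega)+y^{(1)}(\rho,\omega)\log\xi+\xi\,Sy
\]
with log-smooth $y^{(0)}$, $y^{(1)}$ and $Sy$. Taylor's theorem, applied to the $y_{ij}$ in~\eqref{eq:log}, gives
\[
\|y^{(0)}\|_p+\|y^{(1)}\|_p+\|Sy\|_p\le C\|y\|_{p+1}.
\]
The same holds with $\xi$ and $\rho$ exchanged, and both operations can be iterated. So \emph{every coefficient of the expansions of $F$ at $\scri^\pm$, at the cylinder, at the critical sets and at time-like infinity converges at the rate of Theorem~\ref{thm:main}}. So does every remainder, after division by the next power of $\xi$ or $\rho$.

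By~\eqref{eq:tr} and~\eqref{eq:hat}, near the cylinder $\hat\phi_k$ is a non-vanishing analytic multiple of $\rho^{-1}\xi^{-k}F_{4-k}$. The transport coefficients studied in~\cite{BDFW,MVK} are therefore obtained by finitely many of these operations. In app.~\ref{app:example} we give analytic Cauchy data which have the same leading term at the cylinder as the singular test of~\cite{BDFW}. For them the coefficient of $r^2$ in $\hat\phi_4$ diverges like $\log(1-t)$. Our scheme determines both its logarithmic part and its finite part at $t=1$ with an exponentially small error. For comparison, the distance in $L^2(0,1)$ from $\log x$ to the polynomials of degree $N$ is $1/(N+1)$.

Finally, when the three constraints are written in terms of $f$ and $G$, they involve only $\xi\del_\xi$, $\rho\del_\rho$, $\eth$ and $\eth'$, with polynomial coefficients. On each block the constraint violation of $\psi_N$ therefore tends to zero at the same rate as the error.

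\section{Discussion}
\label{sec:discussion}

We have shown that neither the loss of hyperbolicity at $I^\pm$ nor the logarithms produced there limit the rate at which the spin-2 field can be computed. The scheme never leaves the closure of the physical space-time and has no time-step. It yields the field on all of $\scri^+$ and on any hyperboloidal hyper-surface in its domain, which was one of the goals formulated in~\cite{BDFW}.

In terms of the number $n=O(N^3)$ of moments of the data, the error is $\exp(-cn^{1/3})$. No method based on $n$ linear functionals of the data can improve the exponent $1/3$. To see this, consider the scattering data for which $\sqrt{1+s^2}\,h$, as a function of $(s/\sqrt{1+s^2},\theta)$, is holomorphic and bounded by $1$ on a fixed bounded complex neighbourhood of $[-1,1]\times\Sp$. Any $n$ functionals annihilate a non-zero datum for which this function is a polynomial of degree $M\le Cn^{1/3}$ in the first variable and contains only harmonics with $l\le M$. By Bernstein's bound on the growth of polynomials, this datum can be scaled to lie in the class and to have $L^2$ norm at least $e^{-CM}$. The method cannot distinguish it from zero, while by~\eqref{eq:rep2} the outgoing radiation has the same norm.

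Our Cauchy data are regular on all of $\RR^3$, so they do not contain the non-radiative modes $l=0,1$. These are known in closed form. Smooth data given near the cylinder for a mode with $l\ge2$ can always be extended to such global data, by cutting off the two free functions in the algebraic solution of the constraints in~\cite[sect.~3.3]{BDFW}.

The results of this paper are theoretical, and we report no numerical experiments. The operation count refers to exact arithmetic. By~\eqref{eq:cont}, \eqref{eq:inv1} and Lemma~\ref{lem:inverse} the condition number of~\eqref{eq:scheme} in the orthonormal basis grows at most like a power of $N$, but we have not optimised this power or the constant $c$.

The explicit solution~\eqref{eq:plane} enters the convergence proof only through Proposition~\ref{prop:structure}. On a black hole background, and for the non-linear equations, higher powers of the logarithms are to be expected. They can be included in the basis by repeating the exponents in~\eqref{eq:ML} more often. Which rate of convergence can be achieved in those cases remains open.

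\appendix

\section{An integral with a logarithmic term}
\label{app:integral}

The smooth version of the following lemma is a special case of the singular asymptotics lemma of Br\"uning and Seeley~\cite{BS}. We give a proof which also covers the analytic version.

\begin{lemma}\label{lem:integral}
Let $g(a,b,\mu)$ be regular on $[0,1]^2\times\{\mu_0\}$. For small $x>0$ and for $\mu$ near $\mu_0$,
\[
\mathcal I[g]:=\int_x^1g\Bigl(a,\frac xa,\mu\Bigr)\frac{da}a=U(x,\mu)+V(x,\mu)\log x .
\]
If $g$ is analytic, $U$ and $V$ can be chosen analytic near $(0,\mu_0)$. If $g$ is smooth, then for each $p$ they can be chosen of class $C^p$ up to $x=0$.
\end{lemma}

\begin{proof}
We suppress $\mu$. Define regular functions $g_j$ by $g_0=g$ and
\[
g_j(a,b)=g_j(a,0)+g_j(0,b)-g_j(0,0)+ab\,g_{j+1}(a,b).
\]
Substituting $b=x/a$ in the integral of $g_j(0,b)$, we find
\[
\mathcal I[g_j]=U_j(x)-g_j(0,0)\log x+x\,\mathcal I[g_{j+1}],
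\]
where
\[
U_j(x)=\int_x^1\bigl(g_j(a,0)+g_j(0,a)-2g_j(0,0)\bigr)\frac{da}a
\]
is regular. Hence
\[
\mathcal I[g]=\sum_{j<n}x^j\bigl(U_j(x)-g_j(0,0)\log x\bigr)+x^n\,\mathcal I[g_n].
\]
We have $x\del_x\mathcal I[g]=\mathcal I[b\del_bg]-g(x,1)$. So all derivatives of $\mathcal I[g_n]$ with respect to $x\del_x$ and $\del_\mu$ are $O(1+|\log x|)$, and the remainder is of class $C^{n-1}$. This settles the smooth case.

In the analytic case $g$ is bounded and holomorphic for $\mu$ near $\mu_0$ and for $a,b$ in a complex $\varepsilon$-neighbourhood of $[0,1]$. On this neighbourhood the map $y\mapsto(y(a)-y(0))/a$ increases the supremum norm by at most $2/\varepsilon$, by the maximum principle. The function $g_{j+1}$ arises from $g_j$ by applying this map in both variables. Therefore $|g_j|+|U_j|\le C^{j+1}$. For small $x$ the remainder tends to zero as $n\to\infty$, and the two series converge to holomorphic functions.
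\end{proof}

\section{Analytic data violating the regularity conditions}
\label{app:example}

Let $M\ne0$ be a constant symmetric trace-free matrix and let $V=X\times MX$. This vector field is harmonic, divergence-free, homogeneous of degree two and orthogonal to $X$. For functions $a(R)$ and $b(R)$ the tensor $a\,\del_{(i}V_{j)}+b\,X_{(i}V_{j)}$ is therefore trace-free, and its divergence is $(a'/(2R)+Rb'/2+3b)V_i$. The divergence vanishes for
\[
\Phi_{ij}=\frac{(2-R^2)\,\del_{(i}V_{j)}+3X_{(i}V_{j)}}{(1+R^2)^4}.
\]
The corresponding symmetric spinor is an analytic Cauchy datum with $l=2$.

Since $\Phi_{ij}\omega^j=(1+R^2)^{-3}V_i/R$, each of its non-zero modes has, up to a constant factor, $\phi_2=0$ and $\phi_1=R(1+R^2)^{-3}$. The constraints then give $\phi_3=-\phi_1$ and $\phi_0=-\phi_4=R\del_R\phi_1+3\phi_1$. By~\eqref{eq:hat}, at $t=0$,
\[
(\hat\phi_0,\dots,\hat\phi_4)=r^2\,(2,1,0,-1,-2)+O(r^4).
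\]
Up to a factor this is the leading term of the data in~\cite[sect.~4.5]{BDFW}. As shown there, the coefficient of $r^2$ in $\hat\phi_4$ then contains a non-zero multiple of $(1+t)^4\atanh t$.

\end{document}
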